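# Optimal normal approximation for vertex degrees in random graphs

Claude

*Autonomous unpublished manuscript*

We show that, for every $n$ and $m$, the degree sequence of $G(n,m)$ is within $\chi^2$-distance $C/n$ of independent binomial variables conditioned on their sum. Our main result is an application to sums $\sum_v f(d_v)$ over the vertex degrees in $G(n,p)$ and $G(n,m)$. We obtain a Berry–Esseen bound with an absolute constant, valid for every density and every function $f$, and a necessary and sufficient condition for asymptotic normality. In particular, the number of vertices with degree in any given set is within Kolmogorov distance $C/s$ of a normal law, where $s$ is its standard deviation, and this order is optimal. Finally, we find the sharp constants in the comparison with the binomial model.

## 1. Introduction

The degrees $d_1,\dots,d_n$ of a random graph are only weakly dependent, and many statistics of them are asymptotically normal. The basic examples are the sums
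$$S_f:=\sum_{v=1}^n f(d_v)=\sum_k f(k)N_k,$$
where $N_k$ is the number of vertices of degree $k$. Barbour, Karoński and Ruciński [1] proved asymptotic normality of $N_k$ in $G(n,p)$. Janson [11, Theorem 4.1] proved it for $S_f$ in both $G(n,p)$ and $G(n,m)$, assuming that the average degree has a positive finite limit and that $f$ is fixed with $f(k)=O(A^k)$. His monotonicity argument gives no rate of convergence.

Rates are known in special cases. For fixed $k$ in $G(n,p)$, see Goldstein [10] and Eichelsbacher, Rednoß, Thäle and Zheng [6]. For $N_0$ in $G(n,m)$, with mean $\mu$ and variance $s^2$, Chen, Goldstein and Röllin [4] bounded the Kolmogorov distance to the normal law by $C\mu(1+m^2/n^2)/s^3$. This has the optimal order $1/s$ when $m\asymp n$. For $m=o(n)$, however, it tends to 0 only when $m\gg n^{5/6}$, although $s\to\infty$ as soon as $m\gg n^{1/2}$.

In this paper we remove all restrictions on the density and on $f$. Theorem 4.1 bounds the Kolmogorov distance by an absolute constant times the truncated Lyapunov ratio familiar from independent sums [8]. Theorem 4.2 determines exactly when $S_f$ is asymptotically normal under some norming. Corollary 5.1 gives the optimal order $1/s$ for every degree count.

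The proofs use the binomial model for the degree sequence, due to McKay and Wormald [13, 14] and established in the remaining range of densities by Liebenau and Wormald [12]. Their enumeration formulas show that the total variation error of the model tends to 0. In the range treated in [12], the relative error in the formula is $O(n^{-1/2}\log^2n+d^{5\alpha-3})$, where $d$ is the average degree and $1/2<\alpha<3/5$. We need a total variation error $O(n^{-1/2})$ for every $m$, and we prove this in Section 2 without asymptotic enumeration. The argument, which appears to be new, uses the rotation invariance of the generating polynomial of graphs. Unlike [12], it gives no estimates for individual degree sequences.

Section 3 treats conditioned binomial sums. Section 4 contains the main theorems, Section 5 applies them to degree counts, and Section 6 shows that the comparison is sharp.

Throughout, $n\ge3$, $r:=n-1$ and $N:=\binom n2$. The letters $c,C$ denote positive absolute constants that may change between occurrences. We write $d_K$ and $d_{TV}$ for the Kolmogorov and total variation distances. Limits are taken as $n\to\infty$.

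## 2. A general comparison theorem

Let $P_m$ be the law of the degree sequence $\mathbf d$ of $G(n,m)$, and let $B_p$ be the law of $n$ independent $\mathrm{Bi}(r,p)$ variables. Conditioning $B_p$ on $|\mathbf d|:=\sum_v d_v=2m$ gives, for any $p\in(0,1)$, the law
$$Q_m(\mathbf d)=\binom{2N}{2m}^{-1}\prod_v\binom r{d_v},\qquad |\mathbf d|=2m.$$
Put $\chi_m^2:=\sum_{\mathbf d}(P_m(\mathbf d)-Q_m(\mathbf d))^2/Q_m(\mathbf d)$.

**Theorem 2.1.** *For all $n$ and $0\le m\le N$, we have $\chi_m^2\le C/n$. Hence $d_{TV}(P_m,Q_m)\le Cn^{-1/2}$.*

Let $\mathcal H$ be the space of polynomials in $\xi_v=(x_v,y_v)\in\mathbb C^2$, $1\le v\le n$, that are homogeneous of degree $r$ in each $\xi_v$. We give it the Bombieri inner product [3], for which the monomials $e_{\mathbf d}:=\prod_v x_v^{d_v}y_v^{r-d_v}$ are orthogonal and $\|e_{\mathbf d}\|^2=\prod_v\binom r{d_v}^{-1}$. (For a related use of Parseval's identity for $\chi^2$-distances in one dimension, see [5].) Checking on monomials gives
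$$\|G\|^2=n^n\int|G|^2\,d\mu=r!^{-n}\,\mathbb E|G|^2. \tag{2.1}$$
Here $\mu$ is the product of the uniform probability measures on the spheres $|\xi_v|=1$, and the expectation is over independent standard complex Gaussian $x_v,y_v$. In particular, $SU(2)$ acts unitarily on $\mathcal H$ by substitution in all the $\xi_v$ simultaneously.

Write $(uv):=x_ux_v+y_uy_v$ and $[uv]:=x_uy_v-y_ux_v$. Define
$$F:=\prod_{u<v}(uv)=\sum_{\mathbf d}\gamma(\mathbf d)e_{\mathbf d},$$
where $\gamma(\mathbf d)$ is the number of graphs with degree sequence $\mathbf d$.

We use the standard representation theory of $SU(2)$. The space $\mathcal H$ is an orthogonal sum of irreducible subspaces. Each is isometrically isomorphic, for an integer $0\le\ell\le N$, to the space $V_\ell$ of binary forms of degree $2\ell$, with $\|x^ay^{2\ell-a}\|^2=\binom{2\ell}a^{-1}$. The action of the diagonal matrices shows that $x^ay^{2\ell-a}$ corresponds to a polynomial of total $x$-degree $N-\ell+a$.

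Let $F_j$ be the projection of $F$ onto the sum of all copies of $V_{N-2j}$. Put
$$\alpha_k:=\binom{2k}k4^{-k}\quad(\alpha_k:=0\text{ for }k<0),\qquad w_j:=\alpha_N\|F_j\|^2.$$

**Lemma 2.2.** *We have $F=\sum_{0\le j\le N/2}F_j$ and*
$$\chi_m^2=\sum_{j\ge1}w_j\theta_{m,j},\qquad \theta_{m,j}:=\frac{\alpha_{m-j}\,\alpha_{N-m-j}}{\alpha_m\,\alpha_{N-m}}. \tag{2.2}$$

**Proof.** The polynomial $F$ is invariant under real rotations, and hence so is its projection onto each irreducible subspace. The invariant elements of $V_\ell$ are the multiples of $(x^2+y^2)^\ell$. The projections preserve the $x$-degree, and $F$ contains only even $x$-degrees. Thus only $\ell=N-2j$ can occur.

The term of $(x^2+y^2)^\ell$ with $x$-degree $2i$ has squared norm
$$\binom\ell i^2\Big/\binom{2\ell}{2i}=\alpha_i\alpha_{\ell-i}/\alpha_\ell .$$
Since $\sum_i\alpha_i\alpha_{\ell-i}=1$, this is the fraction $\alpha_i\alpha_{\ell-i}$ of the total. Consequently, the part $F^{(m)}$ of $F$ with $x$-degree $2m$ satisfies
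$$\|F^{(m)}\|^2=\sum_{j\ge0}\|F_j\|^2\alpha_{m-j}\alpha_{N-m-j}.$$
On the other hand, by the definition of the norm,
$$\|F^{(m)}\|^2=\frac{\binom Nm^2}{\binom{2N}{2m}}(1+\chi_m^2)=\frac{\alpha_m\alpha_{N-m}}{\alpha_N}(1+\chi_m^2).$$

It remains to show that $w_0=1$. Only one monomial has $x$-degree $2N$, so $V_N$ occurs once. This copy is spanned by the coefficients of $\prod_v(tx_v+y_v)^r$ as a polynomial in $t$. The coefficient $T$ of $t^{2m}$ has $\|T\|^2=\binom{2N}{2m}$ and $\langle F,T\rangle=\binom Nm$. Hence the term $j=0$ above equals $\binom Nm^2/\binom{2N}{2m}$, as required. □

The point of (2.2) is that the weights $w_j\ge0$ do not depend on $m$. To bound them, define on the product of spheres
$$H:=\sum_{u<v}\bigl(1-|(uv)|^2\bigr),\qquad K:=\sum_{u<v}|[uv]|^2.$$

**Lemma 2.3.** *For $k=3,4$, we have $\int(n+K)^ke^{-H}\,d\mu\le Cn^{k+1-n}$.*

**Proof.** We may assume that $n\ge40$. Under $\mu$, the vectors
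$$\omega_v:=\bigl(|x_v|^2-|y_v|^2,\ 2\,\mathrm{Re}\,\bar x_vy_v,\ 2\,\mathrm{Im}\,\bar x_vy_v\bigr)$$
are independent and uniform on the unit sphere of $\mathbb R^3$. If $z_v$ denotes the last coordinate, then
$$|[uv]|^2=\tfrac12(1-\omega_u\cdot\omega_v),\qquad 1-|(uv)|^2=|[uv]|^2+z_uz_v.$$
Let $R:=|\sum_v\omega_v|$, $U:=n-R$ and $Z:=\sum_v z_v$. Then $K=(n^2-R^2)/4$ and $H=K+\frac12(Z^2-\sum_v z_v^2)$. Further,
$$\sum_v(z_v-Z/n)^2\le\sum_v\Bigl|\omega_v-n^{-1}\sum_u\omega_u\Bigr|^2=4K/n,$$
and so
$$H\ge(1-2/n)K+Z^2/3.$$

Given $R$, the variable $Z$ is uniform on $[-R,R]$. For $a>0$, it follows that
$$\mathbb E(e^{aZ}\mid R)=\frac{\sinh aR}{aR}\ge\frac{e^{aR}}{1+2an}.$$
Since also $\mathbb Ee^{aZ}=(\sinh a/a)^n\le e^{an}(2a)^{-n}$, we obtain
$$\mathbb Ee^{-aU}\le(1+2an)(2a)^{-n}. \tag{2.3}$$

On $\{U\le20\}$, we have $K\le10n$, $(1-2/n)K\ge nU/2-120$ and $\mathbb E(e^{-Z^2/3}\mid R)\le C/n$. By (2.3) with $a=n/2$, this event contributes at most $Cn^{k-1}n^{2-n}$ to the integral.

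On $\{U>20\}$, we have $K\ge nU/4$, and thus $H\ge nU/5\ge2n+nU/10$. By (2.3) with $a=n/10$, this event contributes at most $Cn^{2k+2}(5/e^2)^nn^{-n}$, which is smaller since $5<e^2$. □

**Lemma 2.4.** *We have $\sum_j jw_j\le C/n$ and $\sum_j j^2w_j\le C$.*

**Proof.** Let $\Omega_{uv}:=\partial_{x_u}\partial_{y_v}-\partial_{y_u}\partial_{x_v}$ be Cayley's operator, and let $\Gamma:=\sum_{u<v}[uv]\Omega_{uv}$. Then $\Gamma$ commutes with $SU(2)$. Expanding gives Capelli's identity (see [18])
$$\Gamma=(E_{xx}+1)E_{yy}-E_{yx}E_{xy},$$
where $E_{xy}:=\sum_v x_v\partial_{y_v}$, and similarly for the others. These four operators preserve each irreducible subspace, so $\Gamma$ acts on it as a scalar. On the vector corresponding to $x^{2\ell}$, we have $E_{xy}=0$, $E_{xx}=N+\ell$ and $E_{yy}=N-\ell$. Hence
$$\Gamma F_j=2j(2N-2j+1)F_j, \tag{2.4}$$
and this eigenvalue is at least $2jN$.

In the Gaussian inner product, differentiation is adjoint to multiplication. Moreover, $\mathbb E|\xi_v|^{2k}=(k+1)!$, and $\Omega_{uv}F$ has degree $r-1$ in $\xi_u$ and in $\xi_v$. Thus (2.1) yields
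$$\langle\Gamma F,F\rangle=r!^{-n}\sum_{u<v}\mathbb E|\Omega_{uv}F|^2=n^{n-2}\sum_{u<v}\int|\Omega_{uv}F|^2\,d\mu. \tag{2.5}$$

We next compute $\Omega_{12}F$. Since $\Omega_{12}$ annihilates the factor $(12)$, the product rule gives
$$\frac{\Omega_{12}F}F=\sum_{u\ge3}\left(\frac{[2u]}{(12)(2u)}+\frac{[u1]}{(12)(1u)}\right)+\sum_{u,v\ge3}\frac{[uv]}{(1u)(2v)}.$$
In the first sum use $[2u](1u)+[u1](2u)=-[12](uu)$. In the second, pair $(u,v)$ with $(v,u)$ and use $(1u)(2v)-(1v)(2u)=[12][uv]$. This gives
$$\Omega_{12}F=-[12]\,F\left(\sum_{u\ge3}\frac{(uu)}{(12)(1u)(2u)}+\sum_{3\le u<v}\frac{[uv]^2}{(1u)(2u)(1v)(2v)}\right).$$
Each denominator cancels at most four distinct factors of $F$. On the spheres, $|(uu)|\le1$ and $|(uv)|\le\exp(-\frac12(1-|(uv)|^2))$. Therefore, by symmetry,
$$|\Omega_{uv}F|\le e^2\,|[uv]|\,(n+K)e^{-H/2}.$$
Lemma 2.3, with (2.5) and (2.1), now gives $\langle\Gamma F,F\rangle\le Cn^2$ and $\|\Gamma F\|^2\le Cn^5$. The result follows from (2.4) and $\alpha_N\le C/n$. □

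**Proof of Theorem 2.1.** The ratio $\alpha_k/\alpha_{k-1}=1-1/(2k)$ increases with $k$. Hence
$$\alpha_{k-j}/\alpha_k\le1/\alpha_j\le2\sqrt j,\qquad j\ge1. \tag{2.6}$$
Thus $\theta_{m,j}\le4j$, and Lemmas 2.2 and 2.4 give $\chi_m^2\le C/n$. Finally, $2d_{TV}(P_m,Q_m)\le\chi_m$ by the Cauchy–Schwarz inequality. □

## 3. Conditioned binomial sums

Let $0<p<1$, $q:=1-p$, $\lambda:=rp$ and $D\sim\mathrm{Bi}(r,p)$. Put
$$\tau^2:=2Npq,\qquad \kappa:=\min(\tau,\sqrt n),\qquad Y:=(D-\lambda)/\tau.$$
The formula for the fourth binomial moment and the Cauchy–Schwarz inequality give
$$n\mathbb EY^2=1,\qquad n\mathbb EY^4\le4/\kappa^2,\qquad n\mathbb E|Y|^3\le2/\kappa. \tag{3.1}$$

For a real function $h$, let $X:=h(D)$, $\hat X:=X\mathbf 1[|X|\le1]$ and $\varphi(t,s):=\mathbb Ee^{itX+isY}$. Fourier inversion gives Bartlett's formula [2]: if $2m=n\lambda+y\tau$, then
$$\mathbb E_{Q_m}e^{itS_h}=\frac{\int_{-\pi\tau}^{\pi\tau}\varphi(t,s)^ne^{-isy}\,ds}{\int_{-\pi\tau}^{\pi\tau}\varphi(0,s)^ne^{-isy}\,ds}. \tag{3.2}$$
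The denominator equals $2\pi\tau\,\mathbb P(\mathrm{Bi}(2N,p)=2m)$.

Let $(X^*,Y^*)$ be the difference of two independent copies of $(X,Y)$. Define $\Delta\ge0$ by
$$\Delta(t,s)^2:=n\bigl(1-|\varphi(t,s)|^2\bigr)=2n\,\mathbb E\sin^2\frac{tX^*+sY^*}2.$$
Then $|\varphi|^n\le e^{-\Delta^2/2}$. The function $\Delta$ is even, $2\pi\tau$-periodic in $s$, and subadditive by Minkowski's inequality. Since $|\varphi(0,s)|^2=(1-4pq\sin^2(s/2\tau))^r$, we have
$$c\min(|s|,\sqrt n)\le\Delta(0,s)\le|s|,\qquad |s|\le\pi\tau. \tag{3.3}$$

In the rest of this section, assume that $\mathbb EX=0$ and $n\mathbb EX^2=1$, and let
$$\psi(x):=\min(x^2,|x|^3),\qquad L:=n\mathbb E\psi(X)\le1.$$

**Lemma 3.1.** *If $L\le1/8$, then $L\ge c/\kappa$. In particular, $L\ge cn^{-1/2}$ in all cases.*

**Proof.** By symmetry, assume that $p\le1/2$. We have $n\mathbb E\hat X^2\ge7/8$ and $n\mathbb E|\hat X|^3\le L$, so Hölder's inequality gives $L\ge cn^{-1/2}$. This suffices if $\lambda\ge1$.

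If $\lambda<1$, then $\mathbb P(D=0)\ge1/4$. From $\mathbb EX=0$ and the Cauchy–Schwarz inequality, we get $\mathbb E(X^2;D\ge1)\ge\mathbb P(D=0)\,\mathbb EX^2$. Hence
$$1/8\le n\mathbb E(\hat X^2;D\ge1)\le L^{2/3}(n\lambda)^{1/3},$$
and $n\lambda\le2\tau^2$. □

The next lemma is proved by a standard method. For closely related bounds with third moments in general urn models, see Mirakhmedov, Jammalamadaka and Mohamed [16] and Mirakhmedov [15].

**Lemma 3.2.** *We have $d_K(S_h,N(0,1))\le CL$ in each of the following cases.*

(a) *The sequence $\mathbf d$ has law $Q_m$, where $p=m/N$, and $\mathbb EXY=0$.*

(b) *The sequence $\mathbf d$ has law $B_p$ conditioned on $|\mathbf d|$ being even.*

**Proof.** We may assume that $L$ is small, so that $1/L\le C\kappa$. Put
$$\mathcal E(t,s):=\varphi(t,s)^n-e^{-t^2/2}\varphi(0,s)^n .$$
Take a small constant $c_1$, so that in particular $c_1/L\le\kappa/10$, and a much smaller constant $c_2$. Let $|t|\le T:=c_2/L$, $R:=|t|+|s|$ and $U:=tX+sY$.

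First, let $|s|\le c_1/L$ in case (a), and $s=0$ in case (b). By (3.1), $n\mathbb E\psi(U)\le CL(R^2+R^3)$. Also, $|X|\min(|U|,U^2)\le\psi(X)+\psi(U)$ and $|\varphi-1|\le R^2/(2n)$. Taylor expansion therefore gives
$$n\log\varphi=-\tfrac12(t^2+s^2)+O\bigl(L(R^2+R^3)\bigr),\qquad n\,\partial_t\log\varphi=-t+O\bigl(L(1+R)^3\bigr).$$
The first estimate implies $|\varphi|^n\le e^{-(t^2+s^2)/4}$. Integrating the second, we then find
$$|\mathcal E(t,s)|\le CL|t|(1+R)^3e^{-(t^2+s^2)/4}. \tag{3.4}$$

Next, in either case, let $c_1/L\le|s|\le\pi\tau$. Since $\Delta(t,0)\le|t|$, subadditivity and (3.3) give $\Delta(t,s)\ge c\min(|s|,\sqrt n)$. Further, $n|\partial_t\varphi|\le n\mathbb E|XU|\le R$ and $\mathcal E(0,s)=0$. Thus
$$|\mathcal E(t,s)|\le C|t||s|e^{-c\min(s^2,n)}. \tag{3.5}$$
Since $\tau\le n$, the integral of the right-hand side over these $s$ is $O(L^2|t|)$, and so is its value at $s=\pi\tau$.

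Let $\Psi$ be the characteristic function of $S_h$. In case (a), the denominator in (3.2) is at least $c$, by Stirling's formula. Hence $|\Psi(t)-e^{-t^2/2}|\le C\int_{-\pi\tau}^{\pi\tau}|\mathcal E(t,s)|\,ds$. In case (b), the conditioning event has indicator $(1+(-1)^{|\mathbf d|})/2$ and probability $(1+(q-p)^{2N})/2\ge1/2$. Hence $|\Psi(t)-e^{-t^2/2}|\le|\mathcal E(t,0)|+|\mathcal E(t,\pi\tau)|$. In both cases, (3.4) and (3.5) give
$$|\Psi(t)-e^{-t^2/2}|\le C|t|\bigl(Le^{-t^2/5}+L^2\bigr).$$
Esseen's smoothing inequality on $[-T,T]$ completes the proof. □

We also need the first two moments.

**Lemma 3.3.** *Let $p=m/N\in(0,1)$ and $\mathbb EXY=0$. Under either $P_m$ or $Q_m$,*
$$\mathbb P(d_1=k)\le C\,\mathbb P(D=k),\qquad \mathbb ES_h=O(n^{-1/2}),\qquad \mathbb ES_h^2=1+O(L).$$

**Proof.** We may assume that $n$ is large. Consider $P_m$ first. Let $I$ be the indicator of the edge $12$, and let $I_1,\dots,I_{N-1}$ be the other edge indicators. Put $\eta:=(I-p)/\sqrt{pq}$, and define $\eta_i$ similarly. Norms $\|\cdot\|$ in this proof are $L^2$-norms for independent $\mathrm{Bi}(1,p)$ indicators, under which the products $\prod_{i\in A}\eta_i$ are orthonormal.

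Condition on $I$. The law of any $a:=\lfloor N/2\rfloor$ of the $I_i$ has density, with respect to the product measure, at most
$$\frac{\max_k\mathbb P(\mathrm{Bi}(N-1-a,p)=k)}{\mathbb P(\mathrm{Bi}(N-1,p)=m-I)}\le C,$$
because the denominator equals $\mathbb P(\mathrm{Bi}(N,p)=m)\ge c/\tau$. This proves the first claim.

By symmetry, the conditional mean of $\prod_{i\in A}\eta_i$ is a number $\varepsilon_{|A|}$. Parseval's identity for the density gives $\binom ak\varepsilon_k^2\le C$. Hence, if $u$ is a homogeneous multilinear polynomial of degree $k$ in at most $2n$ of the $\eta_i$, then
$$|\mathbb E_{P_m}(u\mid I)|\le|\varepsilon_k|\binom{2n}k^{1/2}\|u\|\le C(10/n)^{k/2}\|u\|. \tag{3.6}$$

Expand $h(d_1)$ in the normalized indicators at vertex 1. There are no terms of degree 0 or 1, since $\mathbb EX=\mathbb EXY=0$. By symmetry, the terms containing $\eta$ carry the fraction $k/r$ of the squared norm in degree $k$. Thus, given $I$, we can write $h(d_1)=\sum_{k\ge1}u_k$, with $u_k$ homogeneous of degree $k$ in the $\eta_i$ and
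$$\|u_k\|\le\Bigl(\mathbf 1[k\ge2]+|\eta|\sqrt{(k+1)/r}\Bigr)\|X\|.$$
It follows that $\sum_k(10/n)^{k/2}\|u_k\|\le C(1+|\eta|)\|X\|/n$. The same holds for $h(d_2)$, which involves a disjoint set of the $\eta_i$. Since $\mathbb E_{P_m}\eta^2=1$, (3.6) gives
$$|\mathbb E_{P_m}h(d_1)|\le C\|X\|/n,\qquad |\mathbb E_{P_m}h(d_1)h(d_2)|\le C\|X\|^2/n^2. \tag{3.7}$$

As $\|X\|^2=1/n$, only the diagonal terms in $\mathbb ES_h^2$ remain to be estimated. Let $\Lambda:=\Lambda(D)$ be the density of the law of $d_1$ with respect to that of $D$. Then $\Lambda-1$ is orthogonal to $1$ and $Y$. Applying the first bound in (3.7) to it gives $\|\Lambda-1\|\le C/n$. Since $\Lambda\le C$,
$$|n\mathbb E_{P_m}h(d_1)^2-1|\le Cn\mathbb E(X^2;|X|>1)+n\|\hat X^2\|\,\|\Lambda-1\|\le CL+C(L/n)^{1/2}\le CL.$$

Under $Q_m$, the $d_v$ are sums of disjoint blocks of $r$ among $2N$ indicators conditioned to have sum $2m$. The same proof applies, with no shared indicator $I$. □

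## 4. Vertex degrees in random graphs

Consider $G(n,p)$ with $0<p<1$, or $G(n,m)$ with $0<m<N$ and $p:=m/N$. For $f:\{0,\dots,n-1\}\to\mathbb R$, let $\beta_f:=\operatorname{Cov}(f(D),D)/\operatorname{Var}D$ and
$$g(k):=\begin{cases}f(k)-\mathbb Ef(D)&\text{for }G(n,p),\\ f(k)-\mathbb Ef(D)-\beta_f(k-\lambda)&\text{for }G(n,m).\end{cases}$$
Put $\sigma^2:=n\mathbb Eg(D)^2$. If $\sigma=0$, then $S_f$ is constant. Otherwise, define
$$L(f):=n\,\mathbb E\min\left(\frac{g(D)^2}{\sigma^2},\frac{|g(D)|^3}{\sigma^3}\right).$$
For a sequence of functions, $L(f_n)\to0$ is Lindeberg's condition for $n$ independent copies of $g_n(D)$.

**Theorem 4.1.** *In both models, for all $n$, all $p$ or $m$, and all $f$ with $\operatorname{Var}S_f>0$,*
$$d_K\left(\frac{S_f-\mathbb ES_f}{\sqrt{\operatorname{Var}S_f}},\,N(0,1)\right)\le CL(f)\le\frac C{\sqrt n}\,\frac{\mathbb E|g(D)|^3}{(\mathbb Eg(D)^2)^{3/2}}. \tag{4.1}$$
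*The moments are as follows.*

(i) *In $G(n,p)$, $\mathbb ES_f=n\mathbb Ef(D)$ and $\operatorname{Var}S_f=\sigma^2+n\beta_f^2\operatorname{Var}D$.*

(ii) *In $G(n,m)$, $\mathbb ES_f=n\mathbb Ef(D)+O(\sigma/\sqrt n)$ and $\operatorname{Var}S_f=\sigma^2(1+O(L(f)))$.*

**Proof.** Apply Section 3 to $h:=g/\sigma$, so that $L=L(f)$. In both models, $S_f=n\mathbb Ef(D)+\sigma S_h$. In proving (4.1), we may assume that $L$ is small. Then $n^{-1/2}+\tau^{-1}\le CL$ by Lemma 3.1.

In $G(n,m)$, we have $\mathbb EXY=0$. Lemma 3.3 gives (ii). Theorem 2.1 and Lemma 3.2(a) give $d_K(S_h,N(0,1))\le CL$, and (4.1) follows.

Now consider $G(n,p)$, and let $\rho:=n\mathbb EXY\in[-1,1]$. Two degrees share only one edge indicator, so $\operatorname{Cov}(h(d_1),h(d_2))=\rho^2/(nr)$. Hence $\operatorname{Var}S_h=1+\rho^2$, which is (i). Let $\hat h:=h\mathbf 1[|h|\le1]$. Since $\mathbb P(S_h\ne S_{\hat h})\le n\mathbb P(|X|>1)\le L$, it suffices to approximate $S_{\hat h}$ by $N(0,1+\rho^2)$.

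Following McKay and Wormald [14], we randomize $p$. Let $Z\sim N(0,1)$, $p_y:=p+pqy/\tau$ and $z_0:=cL^{-1/2}$, with $c$ small. Define the measure
$$\widetilde Q(\mathbf d):=2\cdot\mathbf 1[|\mathbf d|\text{ even}]\;\mathbb E\bigl(B_{p_Z}(\mathbf d);\,|Z|\le z_0\bigr).$$
It has the form $\sum_m\tilde b(m)Q_m$, whereas the degree sequence has law $\sum_mb(m)P_m$, with $b=\mathrm{Bi}(N,p)$.

By Prokhorov's local limit theorem [17], a binomial probability function with variance $s^2\ge1$ is within $C/s$, in $\ell^1(\mathbb Z)$, of the normal density with the same mean and variance. For $|y|\le z_0$, the law $\mathrm{Bi}(2N,p_y)$ is therefore within $C(1+|y|)/\tau$ of the $N(2Np+\tau y,\tau^2)$ density. Averaging these densities over $y=Z$ gives the $N(2Np,2\tau^2)$ density. Twice its value at $2m$ is the $N(Np,Npq)$ density at $m$. Thus
$$\sum_m|b(m)-\tilde b(m)|\le C/\tau+C\,\mathbb P(|Z|>z_0)\le CL.$$
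By Theorem 2.1, we may replace the law of the degree sequence by $\widetilde Q$, with an error $O(L)$.

Fix $|y|\le z_0$, and write $\mathbb E_y$ for expectation when $D\sim\mathrm{Bi}(r,p_y)$. With $D=\sum_{i=1}^rI_i$, the likelihood ratio is
$$\prod_{i=1}^r\bigl(1+y(I_i-p)/\tau\bigr)=1+yY+\Lambda_2,\qquad \mathbb E\Lambda_2^2=\sum_{k\ge2}\binom rk\Bigl(\frac{y^2}{nr}\Bigr)^k\le\frac{Cy^4}{n^2}.$$
Hence $n\mathbb E|\hat X^k\Lambda_2|\le CLy^2$ for $k=1,2,3$. By Hölder's inequality and (3.1), the quantities $n\mathbb E\hat X^2|Y|$ and $n\mathbb E(|XY|;|X|>1)$ are $O(L)$, as are $n\mathbb E\hat X$ and $1-n\mathbb E\hat X^2$. With $\delta:=L(1+y^2)$, it follows that
$$n\mathbb E_y\hat X=\rho y+O(\delta),\qquad n\operatorname{Var}_y\hat X=1+O(\delta),\qquad n\mathbb E_y|\hat X|^3=O(\delta).$$
Here $\delta$ is small, by the choice of $z_0$. Apply Lemma 3.2(b), with parameter $p_y$, to $\hat X$ centred and normalized. Conditioned on an even sum, $S_{\hat h}$ is then within Kolmogorov distance $C\delta$ of $N(\rho y,1)$. Moreover, $2B_{p_y}(|\mathbf d|\text{ even})=1+O(e^{-c\tau^2})$. Averaging over $y$ gives
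$$\widetilde Q(S_{\hat h}\le x)=\mathbb E\,\Phi(x-\rho Z)+O(L)=\Phi\bigl(x/\sqrt{1+\rho^2}\bigr)+O(L),$$
uniformly in $x$, where $\Phi$ is the standard normal distribution function. □

The condition $L(f_n)\to0$ is also necessary, once values of $f_n$ that are unlikely to be seen have been changed.

**Theorem 4.2.** *Consider either model, with arbitrary $p=p(n)$ or $m=m(n)$, and let $f_n$ be arbitrary real functions. There exist $a_n>0$ and $b_n$ such that $(S_{f_n}-b_n)/a_n\xrightarrow{d}N(0,1)$ if and only if there exist functions $\tilde f_n$ such that*
$$n\mathbb P\bigl(f_n(D)\ne\tilde f_n(D)\bigr)\to0\qquad\text{and}\qquad L(\tilde f_n)\to0. \tag{4.2}$$

**Proof.** If (4.2) holds, then $\mathbb P(S_{f_n}\ne S_{\tilde f_n})\to0$, using Lemma 3.3 in the case of $G(n,m)$. Theorem 4.1 then gives asymptotic normality.

Conversely, after an affine change of $f_n$, assume that $S_{f_n}\xrightarrow{d}N(0,1)$. Then $\tau\to\infty$. Otherwise, along a subsequence, the graph or its complement would be empty (in $G(n,p)$) or a matching (in $G(n,m)$) with probability bounded below, giving $S_{f_n}$ a non-vanishing atom.

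Let $M$ be the number of edges and $y_M:=(2M-n\lambda)/\tau$. In $G(n,m)$, $y_M=0$. In $G(n,p)$, $y_M$ has mean 0 and variance 2, and converges in distribution to $N(0,2)$. By Theorem 2.1, we may assume that $\mathbf d$ has law $Q_M$ given $M$. Below, $n$ is large.

*Step 1: removing a linear term.* Define $\varphi$ and $\Delta$ with $X=f_n(D)$. For $0\le t\le1$, we have $|\mathbb Ee^{itS_{f_n}}|\ge0.6$, while $\mathbb P(|y_M|>3)\le2/9$. So, for some value of $M$ with $|y_M|\le3$, the conditional characteristic function has modulus at least $1/3$. By (3.2) and the local limit theorem, $\int_{-\pi\tau}^{\pi\tau}|\varphi(t,s)|^n\,ds\ge c$.

Let $s_t$ minimize $\Delta(t,\cdot)$. Then $\Delta(0,s-s_t)\le2\Delta(t,s)$, so (3.3) gives
$$c\le e^{-\Delta(t,s_t)^2/4}\int_{-\pi\tau}^{\pi\tau}e^{-\Delta(0,s)^2/16}\,ds\le Ce^{-\Delta(t,s_t)^2/4}.$$
Thus $\Delta(t,s_t)\le C$.

By (3.3), any $s$ with $\Delta(0,s)=O(1)$ lies within $O(1)$ of $2\pi\tau\mathbb Z$. Take a partition of $[0,1]$ so fine that $\Delta(t,0)\le1$ whenever $|t|$ is at most its mesh. By subadditivity, we can choose $s_0=0$ and the other $s_t$ at the partition points so that consecutive values differ by $O(1)$. Linear interpolation gives a continuous function $s(t)$ with $s(0)=0$ and $\Delta(t,s(t))\le C$.

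For $t,t'\ge0$ with $t+t'\le1$, the quantity $s(t+t')-s(t)-s(t')$ is now within $O(1)$ of $2\pi\tau\mathbb Z$. It is continuous and vanishes at the origin, and $\tau\to\infty$, so its modulus is at most a constant $C_1$. We conclude as in the Hyers–Ulam stability theorem. Let $e(t):=s(t)-ts(1)$ and $E:=\max|e|$. For $t\le1/2$, we have $|e(t)|\le(E+C_1)/2$. For $t\ge1/2$, we have $|e(t)|\le|e(1-t)|+C_1$. Hence $E\le3C_1$, and so $\Delta(t,ts(1))\le C$ on $[0,1]$.

Put $\beta_n:=-s(1)$, and let $\nu_n$ be a median of $f_n(D)-\beta_nY$. From now on, let $X:=f_n(D)-\beta_nY-\nu_n$, and define $\varphi$ and $\Delta$ accordingly. Then $\Delta(t,0)\le C$ on $[0,1]$. Integrating $\Delta(t,0)^2$ gives $n\mathbb E(1-\sin X^*/X^*)\le C$. By the symmetrization inequality $\mathbb P(|X|>x)\le2\mathbb P(|X^*|>x)$,
$$n\mathbb E\min(1,X^2)\le C. \tag{4.3}$$

*Step 2: reduction to independent sums.* The numbers $\rho_n:=n\mathbb E\hat XY$ are bounded. For bounded $t$ and $s$,
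$$e^{itX}-1=it\hat X+O(\min(1,X^2)),\qquad e^{isY}-\varphi(0,s)=isY+O(Y^2+1/n).$$
Since $n\mathbb EY^4\to0$, Hölder's inequality and (4.3) give
$$n\bigl(\varphi(t,s)-\varphi(t,0)\varphi(0,s)\bigr)=-\rho_nts+o(1).$$
Consequently, $\varphi(t,s)^n=\varphi(t,0)^ne^{-s^2/2-\rho_nts}+o(1)$, locally uniformly. For bounded $t$, (4.3) gives $\Delta(t,s)\ge\Delta(0,s)-O(1)$, so large $s$ are negligible in (3.2). Evaluating the Gaussian integrals there and averaging over $M$, we obtain, locally uniformly in $t$,
$$\mathbb Ee^{itS_{f_n}}=e^{itn\nu_n}\varphi(t,0)^n\,e^{\rho_n^2t^2/2}\,\mathbb Ee^{it(\rho_n+\beta_n)y_M}+o(1). \tag{4.4}$$

In $G(n,p)$, the sequence $\beta_n$ is bounded. Otherwise, take $t=1/\beta_n\to0$ along a subsequence. The left-hand side of (4.4) tends to 1, whereas the right-hand side has modulus at most $e^{-1}+o(1)$.

It suffices to verify (4.2) along subsequences on which $\rho_n\to\rho$ and, in $G(n,p)$, also $\beta_n\to\beta$. By (4.4), the sum of $n$ independent copies of $X$, shifted by $n\nu_n$, converges to $N(0,\zeta)$, where
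$$\zeta=1+\rho^2\ \text{ in }G(n,m),\qquad \zeta=1+\rho^2-2(\rho+\beta)^2\ \text{ in }G(n,p).$$
The summands tend to 0 in probability by (4.3). For such arrays, the classical criterion for normal convergence [9] states that $n\mathbb P(|X|>\varepsilon)\to0$ for every $\varepsilon>0$ and that $n\operatorname{Var}\hat X\to\zeta$. In particular, $n\mathbb E|\hat X|^3\to0$.

Define $\tilde f_n(D):=\hat X+\beta_nY+\nu_n$. The first condition in (4.2) holds. In $G(n,m)$, the corresponding $g(D)$ is $\hat X-\mathbb E\hat X-\rho_nY$, and $\sigma^2\to1$. In $G(n,p)$, it is $\hat X-\mathbb E\hat X+\beta_nY$, and $\sigma^2\to1-(\rho+\beta)^2$. This limit is at least $1/2$, because also $\sigma^2\ge(\rho_n+\beta_n)^2$. In both cases, $n\mathbb E|g(D)|^3\to0$, so $L(\tilde f_n)\to0$. □

**Remark 4.3.** In the setting of [11], the average degree tends to $\lambda_0\in(0,\infty)$ and $f$ is fixed. Suppose only that
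$$\sum_kf(k)^2\lambda_1^k/k!<\infty\qquad\text{for some }\lambda_1>\lambda_0,$$
which allows growth like $\sqrt{k!}\,A^{-k}$ for large $A$. For large $n$, we have $\mathbb P(D=k)\le\lambda_1^k/k!$. By dominated convergence, $\sigma^2/n$ converges to its Poisson analogue, and $L(f)\to0$ if the limit is positive. Further, replacing $D$ by a Poisson variable with mean $np$ or $2m/n$ changes $n\mathbb Ef(D)$ by $O(1)$. This proves [11, Theorem 4.1] under the weaker assumption, with joint convergence by the Cramér–Wold device. If the limiting variance is positive and the series above converges with $|f(k)|^3$ in place of $f(k)^2$, then the rate is $O(n^{-1/2})$.

## 5. An application: degree counts

**Corollary 5.1.** *Let $A$ be any set of integers, and let $N_A$ be the number of vertices with degree in $A$, in $G(n,p)$ or $G(n,m)$. If $s^2:=\operatorname{Var}N_A>0$, then*
$$\frac c{1+s}\le d_K\left(\frac{N_A-\mathbb EN_A}s,\,N(0,1)\right)\le\frac C{1+s}.$$
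*In particular, however $A$ and $p$ or $m$ depend on $n$, the standardized count converges to $N(0,1)$ if and only if $s\to\infty$.*

**Proof.** The lower bound is Englund's observation [7]. The distribution function of $N_A$ is constant on the interval $[k,k+1)$ that contains the mean, whereas the approximating normal distribution function increases there by at least $c/(1+s)$.

For the upper bound, take $f=\mathbf 1_A$ in Theorem 4.1. Since $s\le C\sigma$, it suffices to prove that $\mathbb E|g(D)|^3\le C\,\mathbb Eg(D)^2$. In $G(n,p)$ this is clear, because $|g|\le1$.

In $G(n,m)$, assume by symmetry that $p\le1/2$, and write $\beta:=\beta_f$. Then $|\beta|\sqrt{\operatorname{Var}D}\le1$. Also $|\beta|\le1$, because $f$ is 1-Lipschitz on the integers. From $|g(D)|\le1+|\beta||D-\lambda|$, we get
$$\mathbb E|g(D)|^3\le2\,\mathbb Eg(D)^2+8|\beta|^3\,\mathbb E\bigl(|D-\lambda|^3;\,|D-\lambda|>1\bigr). \tag{5.1}$$
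On the other hand, $f$ takes only two values, so
$$\mathbb Eg(D)^2\ge\beta^2\delta,\qquad \delta:=\inf_{a,b\in\mathbb R}\mathbb E\min\bigl((D-a)^2,(D-b)^2\bigr).$$

If $\lambda$ exceeds a large constant, then $\max_k\mathbb P(D=k)\le C/\sqrt\lambda$ gives $\delta\ge c\lambda$. The last term in (5.1) is then at most $C|\beta|^3\lambda^{3/2}\le C\beta^2\lambda$.

Otherwise, each of $0,1,2$ has probability at least $c\lambda^2$, and one of them is at distance at least $1/2$ from $\{a,b\}$. Thus $\delta\ge c\lambda^2$, while the last term in (5.1) is at most $C\beta^2\lambda^2$. □

## 6. Sharpness of the comparison

The order in Theorem 2.1 cannot be improved, and the constants can be found.

**Theorem 6.1.** *Let $m_*:=\min(m,N-m)$.*

(i) *Uniformly for $0<m<N$, we have $n\chi_m^2=\dfrac{m_*}{2m_*-1}+o(1)$.*

(ii) *If $m_*/\sqrt n\to\infty$, then $d_{TV}(P_m,Q_m)\sim\dfrac1{2\sqrt{\pi n}}$.*

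**Proof.** By symmetry, assume that $m\le N/2$.

(i) First, fix $m$. Then $P_m/Q_m$ is bounded, and the sequences with fewer than $2m-1$ non-zero entries have $Q_m$-probability $O(n^{-2})$. The remaining sequences form two classes, and both laws are uniform on each. The class with an entry 2 has probability $2m(m-1)/n+O(n^{-2})$ under $P_m$, and $m(2m-1)/n+O(n^{-2})$ under $Q_m$. The other class contributes $O(n^{-2})$ to $\chi_m^2$. Hence $n\chi_m^2\to m/(2m-1)$.

Now $\theta_{m,1}=\frac{2m}{2m-1}(1+O(1/N))$, and $\theta_{j,j}\ge1$ for $j\le N/2$. Taking $m=1$ in (2.2) gives $nw_1\to1/2$. Taking $m=j$ then gives $nw_j\to0$ for each fixed $j\ge2$.

It remains to bound the tail of (2.2) uniformly in $m$. For $j\le N/4$, (2.6) and $\alpha_k\asymp(k+1)^{-1/2}$ give $\theta_{m,j}\le C\sqrt j$. For larger $j$, we have $\theta_{m,j}\le4j\le16j^2/N$. By Lemma 2.4,
$$n\sum_{j>J}w_j\theta_{m,j}\le CJ^{-1/2}+C/n.$$
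This proves (i).

(ii) Let $p=m/N$, and write $D=\sum_{i=1}^rI_i$ and $\eta_i:=(I_i-p)/\sqrt{pq}$. Define $h$ by
$$X=h(D):=\Bigl(n\binom r2\Bigr)^{-1/2}\sum_{i<j}\eta_i\eta_j.$$
Then $\mathbb EX=\mathbb EXY=0$ and $n\mathbb EX^2=1$. Expanding the fourth power gives $n\mathbb EX^4=O((1+\lambda^{-2})/n)$. This tends to 0 because $\lambda=2m/n$, and hence $L\to0$. By Lemmas 3.2 and 3.3, under $Q_m$ we have $S_h\xrightarrow{d}N(0,1)$ and $\mathbb ES_h^2\to1$. Therefore $\mathbb E_{Q_m}|S_h|\to\sqrt{2/\pi}$.

The mean of $\eta_i\eta_j$ is $-1/(N-1)$ under $P_m$ and $-1/(2N-1)$ under $Q_m$. Thus $\mathbb E_{P_m}S_h-\mathbb E_{Q_m}S_h\sim-1/\sqrt{2n}$. Put $W:=\sqrt{2n}\,(P_m/Q_m-1)$. Then $\mathbb E_{Q_m}WS_h\to-1$, and $\mathbb E_{Q_m}W^2\to1$ by (i). Hence $\mathbb E_{Q_m}(W+S_h)^2\to0$, and
$$d_{TV}(P_m,Q_m)=\frac{\mathbb E_{Q_m}|W|}{2\sqrt{2n}}\sim\frac1{2\sqrt{\pi n}}.\qquad\square$$
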